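# Extremal Ricci directions of nilpotent Lie algebras: a short proof without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cairns, Hinić Galić and Nikolayevsky determined the closures of the sets of directions in a nilpotent Lie algebra on which the Ricci curvature of some inner product is maximal or minimal. We give a short proof that uses only linear algebra and the formula for the Ricci tensor. One lemma about two-planes replaces their two structure lemmas and their computations in individual algebras. The same method gives a short proof of their companion theorem on curvatures whose sign is independent of the metric.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional real nilpotent Lie algebra, with centre $\mathfrak z$ and derived algebra $\mathfrak g'$. Each inner product on $\mathfrak g$ has a Ricci form $\operatorname{Ric}$ and a Ricci operator $\operatorname{ric}$. Let $M\subset\mathfrak g$ be the union, over all inner products, of the eigenspaces of $\operatorname{ric}$ for the largest eigenvalue. Define $m$ in the same way with the smallest eigenvalue. These sets are cones, so taking their closures in $\mathfrak g$ is equivalent to working in $\mathbb P\mathfrak g$.

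If $\mathfrak g$ is abelian, then $\operatorname{ric}=0$ and $M=m=\mathfrak g$. **From now on $\mathfrak g$ is nonabelian.**

**Theorem A** ([CHN, Theorem 2]).

1. *If $\mathfrak g$ is two-step nilpotent, then $\overline M=\mathfrak g'$.*
2. *If $\mathfrak g$ is not two-step nilpotent and has an abelian ideal $\mathfrak a$ of codimension one, then $\overline M=\mathfrak a$.*
3. *In all other cases, $\overline M=\mathfrak g$.*
4. *In every case, $\overline m=\mathfrak g$.*

### Previous work

Milnor [Mi] showed that every inner product on $\mathfrak g$ has Ricci curvatures of both signs. Arroyo and Lafuente [AL] found all possible Ricci signatures. These results do not locate the extremal eigenvectors, and the only proof of Theorem A that I know is the original one.

That proof degenerates the inner product and computes eigenvectors of the limiting Ricci operators. Most of its work goes into showing that these eigenvectors are dense.

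- For part 3, it first treats two generic cases, defined by rank conditions on five and on seven vectors.
- It divides the remaining algebras into two classes by factoring polynomial identities. Using the classification of five-dimensional two-step algebras, it reduces one class to four algebras of dimension five or six [CHN, Lemma 5]. Those are handled with specially chosen bases and automorphisms.
- Parts 3 and 4 also use a second classification [CHN, Lemma 4].

### What is new

We keep the degeneration method and two eigenvector formulas from [CHN, Lemma 3], and reprove them in Section 3. All the steps listed above are removed.

The new ingredient is Lemma 4. It shows that, for a generic $c\notin\overline M$, a generic plane through $c$ contains an element whose adjoint operator has rank one. Such elements span an abelian hyperplane, and part 3 follows.

Parts 1 and 4 also get new direct proofs. In part 1 we obtain slightly more: $M=\mathfrak g'$ without taking the closure, and one inner product realises all of it.

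Section 6, which is not needed for Theorem A, proves the other theorem of [CHN]. No result of [CHN] is assumed anywhere.

## 2. Preliminaries

For $\xi\in\mathfrak g^*$ we write $\xi[x,y]$ for $\xi([x,y])$. We often use that a real vector space is not a finite union of proper subspaces. In particular, if two vectors lie outside a subspace $P$, some linear form vanishes on $P$ and on neither vector.

We need three elementary facts.

**(N1)** *A subalgebra $\mathfrak h$ of codimension one contains $\mathfrak g'$.*

Indeed, $\mathfrak h$ acts nilpotently, hence trivially, on the line $\mathfrak g/\mathfrak h$, and $\mathfrak g'=[\mathfrak h,\mathfrak g]$.

**(N2)** *If $w=[x,y]\neq0$, then $x,y,w$ are independent, and their span meets $\operatorname{span}([x,w],[y,w])$ only in $0$.*

Let $\mathfrak k\supset\mathfrak k^2\supset\mathfrak k^3\supset\cdots$ be the lower central series of the subalgebra generated by $x,y$. Since $\mathfrak k^2=\mathbb Rw+\mathfrak k^3\ne0$, nilpotency gives $w\notin\mathfrak k^3$. Hence $x,y$ are independent modulo $\mathfrak k^2$, and $\mathfrak k=\mathbb Rx\oplus\mathbb Ry\oplus\mathbb Rw\oplus\mathfrak k^3$.

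**(N3)** *If $\operatorname{ad}_c^2=0$ for all $c$, then $\mathfrak g$ is two-step nilpotent.*

In this case $[x,[y,z]]$ is alternating, so the Jacobi identity reads $3[x,[y,z]]=0$.

For an orthonormal basis $(e_i)$, the Ricci form of a nilpotent Lie algebra is [Be, Chapter 7]
$$
2\operatorname{Ric}(x,y)=\sum_{i<j}\langle[e_i,e_j],x\rangle\langle[e_i,e_j],y\rangle-\sum_i\langle[e_i,x],[e_i,y]\rangle. \tag{1}
$$
Equivalently,
$$
2\operatorname{ric}x=\sum_{i<j}\langle[e_i,e_j],x\rangle[e_i,e_j]-\sum_{i,j}\langle[e_i,e_j],[e_i,x]\rangle e_j. \tag{2}
$$

## 3. Limits of Ricci operators

**Lemma 1.** *Let $R$ be a limit of positive multiples of Ricci operators on $\mathfrak g$. Its eigenvalues are real. If the largest (smallest) is a simple root of the characteristic polynomial, then its eigenline lies in $\overline M$ (in $\overline m$).*

*Proof.* The approximating operators have real eigenvalues, which converge to those of $R$. Normalise their extremal eigenvectors in a fixed norm and pass to a convergent subsequence. The limit spans the eigenline in question. ∎

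**Lemma 2.** *Let $B$ be a positive semidefinite symmetric form on $\mathfrak g$, and let $u_1,\dots,u_q\in\ker B$ be independent. There are inner products $\langle\cdot,\cdot\rangle_t$ with orthonormal bases $(e_i(t))$ such that, as $t\to0$,*
$$
t^2\langle\cdot,\cdot\rangle_t\to B,\qquad te_i(t)=u_i\ \ (i\le q),\qquad te_i(t)\to0\ \ (i>q).
$$
*For these inner products, $2t^6\operatorname{ric}_t$ tends to the operator*
$$
Rx=\sum_{i<j}B([u_i,u_j],x)[u_i,u_j]-\sum_{i,j}B([u_i,u_j],[u_i,x])u_j. \tag{3}
$$

*Proof.* Extend the $u_i$ by vectors $f_j$ to a basis of $\ker B$, and then by $B$-orthonormal vectors $g_k$ to a basis of $\mathfrak g$. Declare the vectors $u_i/t,\ f_j,\ tg_k$ orthonormal. The last claim holds because each term of (2) contains one inner product and four basis vectors. ∎

**Lemma 3.** *Let $w=[u,v]$, and let $\alpha\in\mathfrak g^*$ satisfy $\alpha(u)=\alpha(v)=0$ and $\alpha(w)=1$. Then*
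$$
w+\tfrac12\alpha[v,w]\,u-\tfrac12\alpha[u,w]\,v\in\overline M. \tag{4}
$$
*Suppose further that $w'=[u,v']$ and $\beta\in\mathfrak g^*$, that $\alpha$ and $\beta$ both vanish on $u,v,v',[v,v']$, and that $\alpha(w')=\beta(w)=0$ and $\beta(w')=1$. Then*
$$
w+\tfrac15\big(2\alpha[v,w]+\beta[v',w]\big)u-\tfrac12\alpha[u,w]\,v-\tfrac13\beta[u,w]\,v'\in\overline M. \tag{5}
$$

*Proof.* For (5), take $s=\frac12$ below. For (4), take $s=0$ and omit $v',w',\beta$.

The vectors $u,v,v'$ are independent, since $\operatorname{ad}_u$ sends $v,v'$ to the independent vectors $w,w'$. Apply Lemma 2 to them with $B=\alpha^2+s\beta^2$. We have $B(w,\cdot)=\alpha$, $B(w',\cdot)=s\beta$ and $B([v,v'],\cdot)=0$, so (3) becomes
$$
Rx=\alpha(x)w+\alpha[v,x]\,u-\alpha[u,x]\,v+s\big(\beta(x)w'+\beta[v',x]\,u-\beta[u,x]\,v'\big).
$$
The image of $R$ lies in the span of the independent vectors $u,v,v',w,w'$. Moreover,
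$$
Ru=-(1+s)u,\qquad Rv=-v,\qquad Rv'=-sv',
$$
while $Rw\equiv w$ and $Rw'\equiv sw'$ modulo $\operatorname{span}(u,v,v')$. Thus the largest eigenvalue of $R$ is $1$, and it is simple. Since
$$
Rw=w+\big(\alpha[v,w]+s\beta[v',w]\big)u-\alpha[u,w]\,v-s\beta[u,w]\,v',
$$
a corresponding eigenvector is
$$
w+\frac{\alpha[v,w]+s\beta[v',w]}{2+s}\,u-\frac{\alpha[u,w]}2\,v-\frac{s\beta[u,w]}{1+s}\,v'.
$$
Apply Lemma 1. ∎

## 4. The plane lemma

We now let the linear forms in Lemma 3 grow while $v'$ tends to $v$. Both eigenlines then converge to lines in the plane $\operatorname{span}(u,v)$. The limit of (4) does not depend on the chosen basis of that plane. The limit of (5) does, so we can steer it to a prescribed vector.

**Lemma 4.** *Let $w=[c,x]$. Suppose that $\xi\in\mathfrak g^*$ vanishes on $c,x,w,[x,w]$, but not on $[c,w]$.*

*(a) Then $x\in\overline M$.*

*(b) If also $\xi\circ\operatorname{ad}_x\neq0$, then $c\in\overline M$.*

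*Proof.* Scale $\xi$ so that $\xi[c,w]=1$. For $\varepsilon>0$ put
$$
u=c+5x,\qquad v=c+6x,\qquad \eta=\xi\circ\operatorname{ad}_v,\qquad \alpha=\eta-\xi/\varepsilon.
$$
Then $[u,v]=w$ and $\xi[u,w]=\xi[v,w]=1$. Both $\eta$ and $\alpha$ vanish on $u,v$ and equal $1$ on $w$.

(a) Multiply (4) by $\varepsilon$ and let $\varepsilon\to0$. Since $\varepsilon\alpha\to-\xi$, we get $\frac12(v-u)=\frac12x\in\overline M$.

(b) The forms $\xi\circ\operatorname{ad}_x$ and $\xi\circ\operatorname{ad}_c$ are independent: the first is nonzero and vanishes on $w$, whereas the second does not vanish on $w$. Their span does not contain $\xi$, because $\xi=\xi\circ\operatorname{ad}_p$ would contradict the nilpotency of $\operatorname{ad}_p$. Hence $\xi$, $\xi\circ\operatorname{ad}_u$, $\xi\circ\operatorname{ad}_v$ are independent, and there is $y$ with
$$
\xi(y)=0,\qquad \xi[u,y]=1,\qquad \xi[v,y]=0.
$$
Replace $y$ by $y+\eta[v,y]\,u-\eta[u,y]\,v$. This preserves the three equations and makes $\eta[u,y]=\eta[v,y]=0$. We now have the following values:
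$$
\begin{array}{c|cccccc}
 &u&v&y&w&[u,y]&[v,y]\\ \hline
\eta&0&0&0&1&0&0\\
\xi&0&0&0&0&1&0
\end{array}
$$
Put $v'=v+\varepsilon y$ and $\beta=\xi/\varepsilon$. Then $w'=w+\varepsilon[u,y]$ and $[v,v']=\varepsilon[v,y]$, so the table gives all the hypotheses of (5). Multiplying (5) by $\varepsilon$ and letting $\varepsilon\to0$ yields
$$
\tfrac15(-2+1)u+\tfrac12v-\tfrac13v=\tfrac16v-\tfrac15u=-\tfrac1{30}c\in\overline M. \qquad ∎
$$

## 5. Proof of Theorem A

### Part 1

Here $\mathfrak g'\subset\mathfrak z$. By (1), for any inner product, $\operatorname{Ric}$ is positive definite on $\mathfrak g'$, nonpositive on $(\mathfrak g')^\perp$, and has no mixed terms. Hence $M\subset\mathfrak g'$.

Conversely, choose a complement $V$ of $\mathfrak g'$ and an inner product on $V$. The bracket $\mu:\Lambda^2V\to\mathfrak g'$ is onto. Give $\mathfrak g'$ the inner product that makes $\mu$ an isometry on $(\ker\mu)^\perp$, and declare $V\perp\mathfrak g'$. By (2), $2\operatorname{ric}|_{\mathfrak g'}=\mu\mu^*=\mathrm{id}$. Thus $\mathfrak g'$ is the eigenspace for the largest eigenvalue, and $M=\mathfrak g'$.

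### Part 2

Given any inner product, take a unit vector $c\perp\mathfrak a$ and complete it to an orthonormal basis. Since $\mathfrak a$ is abelian and contains $\mathfrak g'$, formula (1) gives $\operatorname{Ric}(c,\mathfrak a)=0$ and $\operatorname{Ric}(c,c)\le0$. The largest eigenvalue is positive, because $\operatorname{Ric}(z,z)>0$ for $0\ne z\in\mathfrak z\cap\mathfrak g'$. Its eigenvectors are therefore orthogonal to $c$. Hence $M\subset\mathfrak a$.

Since $\operatorname{ad}_c^2\mathfrak a=[\mathfrak g,\mathfrak g']\ne0$, the vectors $x\in\mathfrak a$ with $[c,[c,x]]\ne0$ are dense in $\mathfrak a$. Each has $[x,[c,x]]=0$, so it lies in $\overline M$ by (N2) and Lemma 4(a).

### Part 3

Suppose that $\mathfrak g$ is not two-step nilpotent and that $\overline M\neq\mathfrak g$. We construct an abelian ideal of codimension one.

By (N3), the nonempty open set $\mathfrak g\setminus\overline M$ contains some $c\notin\mathfrak g'$ with $\operatorname{ad}_c^2\ne0$. Being nilpotent, $\operatorname{ad}_c$ then has rank at least two. Also $\mathbb Rc+\mathfrak g'\neq\mathfrak g$, since otherwise $\mathfrak g'=[\mathfrak g,\mathfrak g']$. Avoiding finitely many proper subspaces at each step, we can therefore choose a basis $c,x_2,\dots,x_n$ of $\mathfrak g$ such that, with $w_i=[c,x_i]$,
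$$
x_i\notin\mathbb Rc+\mathfrak g',\qquad [c,w_i]\neq0,\qquad \mathbb Rw_i\ne\mathbb Rw_j\quad(i\neq j). \tag{6}
$$
Adding multiples of $c$ to the $x_i$ changes neither the $w_i$ nor these conditions. Put $P_i=\operatorname{span}(c,x_i,w_i)$.

First, $[x_i,w_i]$ is a multiple of $[c,w_i]$. Otherwise, by (N2), some form would vanish on $P_i$ and $[c,w_i]$ but not on $[x_i,w_i]$. Lemma 4(a), with the roles of the two vectors interchanged, would give $c\in\overline M$. After subtracting a multiple of $c$ from $x_i$, we may thus assume that $[x_i,w_i]=0$.

Next, $[x_i,\mathfrak g]\subset P_i$. Indeed, $[c,w_i]\notin P_i$ by (N2). If also $[x_i,y]\notin P_i$ for some $y$, then some form would vanish on $P_i$ and on neither of these two vectors. Lemma 4(b) would give $c\in\overline M$.

By (6), it follows that $[x_i,\mathfrak g]\subset P_i\cap\mathfrak g'=\mathbb Rw_i$, and so
$$
[x_i,x_j]\in\mathbb Rw_i\cap\mathbb Rw_j=0\qquad(i\ne j).
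$$
The $x_i$ span an abelian hyperplane, which is an ideal by (N1).

### Part 4

*Suppose that some adjoint operator has rank at least two.* Then the vectors $c\notin\mathfrak g'$ for which $D=\operatorname{ad}_c$ has rank at least two are dense. Fix such a $c$, and choose a basis $c,e_2,\dots,e_n$ with $\mathfrak g'\subset\operatorname{span}(e_2,\dots,e_n)$. Declare $c/t,e_2,\dots,e_n$ orthonormal.

Every inner product in (2) has an argument in $\mathfrak g'$, so it can be evaluated in the metric with $t=1$. Taking adjoints in that metric, we find that $2t^2\operatorname{ric}_t$ tends, as $t\to0$, to
$$
Rx=(DD^*-D^*D)x-\operatorname{tr}(D^*\operatorname{ad}_x)\,c.
$$
Since $Dc=D^*c=0$, we have $Rc=-\operatorname{tr}(D^*D)\,c$. The remaining eigenvalues of $R$ are those of $DD^*-D^*D$ on $c^\perp$. They are at least $-\lambda_{\max}(D^*D)$, which exceeds $-\operatorname{tr}(D^*D)$ because $\operatorname{rank}D\ge2$. By Lemma 1, $c\in\overline m$.

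*Suppose that every adjoint operator has rank at most one.* Let $c\notin\mathfrak z$, and choose $x$ with $w=[c,x]\ne0$. The centralisers of $c$ and $x$ are subalgebras of codimension one. Their intersection $\mathfrak k$ is a complement of $\operatorname{span}(c,x)$, and it contains $\mathfrak g'$ by (N1).

Fix a basis $e_3,\dots,e_n$ of $\mathfrak k$, and declare $c/t,x/t,e_3,\dots,e_n$ orthonormal. By (2), both $c$ and $x$ are eigenvectors of $\operatorname{ric}_t$ with eigenvalue $-\frac12t^{-4}|w|^2$. For $y\in\mathfrak k$, formula (1) gives
$$
2\operatorname{Ric}_t(y,y)\ge-\sum_{i\ge3}|[e_i,y]|^2.
$$
Neither this bound nor the inner product on $\mathfrak k$ depends on $t$. For small $t$ the eigenvalue of $c$ is therefore the smallest, so $c\in m$.

In both cases $\overline m=\mathfrak g$. This completes the proof of Theorem A. ∎

## 6. Signs that do not depend on the metric

For $*\in\{>,\ge,0,\le,<\}$, let $\mathfrak g_*$ be the set of vectors whose Ricci curvature has the indicated sign for every inner product. Define sets $\mathfrak G_*$ of two-planes in the same way, using sectional curvature.

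**Theorem B** ([CHN, Theorem 1]).

1. *$\mathfrak g_<=\varnothing$, $\ \mathfrak g_\le=\mathfrak g_0=\{0\}$, $\ \mathfrak g_\ge=\mathfrak z$, and $\mathfrak g_>=(\mathfrak z\cap\mathfrak g')\setminus\{0\}$.*
2. *$\mathfrak G_<=\varnothing$, and $\mathfrak G_\le=\mathfrak G_0$ is the set of planes in $\mathfrak z$.*
3. *$\mathfrak G_\ge$ is the set of abelian planes $\sigma$ such that $\operatorname{ad}_z|_\sigma$ has rank at most one for every $z\in\mathfrak g$.*
4. *$\mathfrak G_>$ is the set of planes $\operatorname{span}(x,y)$ with $x\in\mathfrak z\cap[y,\mathfrak g]$.*

The equality $\mathfrak g_\ge=\mathfrak z$ is attributed in [CHN] to Gotoh; see also [Mi, Theorem 2.5].

*Proof of 1.* Given $x\ne0$, choose $\alpha\in\mathfrak g^*$ with $\alpha(x)\ne0$ and $\alpha(\mathfrak g')\ne0$. By (N1), there are $u,v\in\ker\alpha$ with $\alpha[u,v]=1$. Lemma 2, applied to $u,v$ and $B=\alpha^2$, gives $2t^8\operatorname{Ric}_t(x,x)\to\alpha(x)^2>0$ by (1).

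By (N2), any noncentral $u$ belongs to such a triple $u,v,\alpha$. Then $2t^6\operatorname{ric}_tu\to-u$, as in Lemma 3. The fixed basis in the proof of Lemma 2 contains $u$ and is orthogonal for all $t$, so $\operatorname{Ric}_t(u,u)<0$ for small $t$.

Finally, a central $x$ has $\operatorname{Ric}(x,x)\ge0$, with equality exactly when $x\perp\mathfrak g'$. This can be arranged exactly when $x=0$ or $x\notin\mathfrak g'$. ∎

For $\sigma=\operatorname{span}(x,y)$, the sectional curvature has the sign of [Be, Chapter 7]
$$
K=\sum_iQ(e_i)-\tfrac34|[x,y]|^2-\tfrac12\langle[x,[x,y]],y\rangle-\tfrac12\langle[y,[y,x]],x\rangle,
$$
where
$$
Q(z)=\tfrac14\big(\langle x,[z,y]\rangle+\langle y,[z,x]\rangle\big)^2-\langle x,[z,x]\rangle\langle y,[z,y]\rangle.
$$
Write $Q_B$ for $Q$ with a positive semidefinite form $B$ in place of the inner product. If $0\ne z\in\ker B$, Lemma 2 applied to the single vector $z$ gives
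$$
t^6K_t\to Q_B(z). \tag{7}
$$

*Proof of 2.* Central planes have $K=0$. For any other plane, take $x\notin\mathfrak z$, and choose $z\notin\sigma$ with $[z,x]\ne0$. By (N2), some form $\alpha$ vanishes on $x,z$ but on neither $y$ nor $[z,x]$. Then $Q_{\alpha^2}(z)=\frac14(\alpha(y)\,\alpha[z,x])^2>0$, and (7) gives $K_t>0$ for small $t$. ∎

*Proof of 3.* If $[x,y]\ne0$, choose $\alpha$ vanishing on $\sigma$ but not on $[x,y]$. Consider the inner products $\langle\cdot,\cdot\rangle+r\alpha^2$ as $r\to\infty$. Their unit vectors stay bounded, while $Q$ and the last two terms of $K$ do not change. Hence $K\to-\infty$.

Suppose that $\sigma$ is abelian and that some $D=\operatorname{ad}_z$ is injective on $\sigma$. Then $z\notin\sigma+D\sigma$. Indeed, $z=p+[z,q]$ with $p,q\in\sigma$ would give $z=(1+\operatorname{ad}_q)^{-1}p=p$, and so $D\sigma=0$.

There is thus a linear map $\pi:\mathfrak g\to\mathbb R^2$ that kills $z$, is injective on $\sigma$, and satisfies $\pi D=\operatorname{diag}(1,2)\,\pi$ on $\sigma$. This is clear if $\sigma\cap D\sigma=0$. Otherwise take $0\neq p\in\sigma$ with $Dp\in\sigma$. Since $D$ is nilpotent and $D^2p\ne0$, the vectors $p,Dp,D^2p$ form a basis of $\sigma+D\sigma$, and we set $\pi(D^kp)=(1,2^k)$ for $k=0,1,2$.

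Put $B(a,b)=\pi(a)\cdot\pi(b)$. The quadratic form $a\mapsto B(a,Da)$ is positive definite on $\sigma$, and its determinant in the basis $x,y$ is $-Q_B(z)$. By (7), $K_t<0$ for small $t$.

In the remaining case, $\sigma$ is abelian and $[z,x],[z,y]$ are dependent for all $z$. Then, as observed in [CHN],
$$
K=\tfrac14\sum_i\big(\langle x,[e_i,y]\rangle-\langle y,[e_i,x]\rangle\big)^2\ge0. \tag{8}
$$
This proves 3. ∎

*Proof of 4.* Let $\sigma\in\mathfrak G_\ge$. If $\sigma\cap\mathfrak z\neq0$, take $x$ central. By (8), $K=0$ exactly when $x\perp[y,\mathfrak g]$. This can be arranged exactly when $x\notin[y,\mathfrak g]$.

If $\sigma\cap\mathfrak z=0$, the maps $\operatorname{ad}_z|_\sigma$ have no common kernel. Two nonzero ones with different kernels have the same image, since their sum has rank at most one. It follows that $[\mathfrak g,\sigma]$ is a single line $\mathbb Rp$. We have $p\notin\sigma$, since otherwise $[\mathfrak g,p]\subset\mathbb Rp$ would make $p$ central. An inner product with $p\perp\sigma$ then gives $K=0$ in (8). ∎
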